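\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\let\eps\varepsilon

\begin{document}
\title{Bipartite stable graphs on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scatter red and blue points on the line as independent Poisson processes, give each point a random number of stubs, and join red points to blue points greedily, shortest distances first, without multiple edges. In 2012, Deijfen and Lopes proved that this graph has no infinite component when every point has two stubs. They asked whether the same holds for all deterministic degrees, and whether it holds for random degrees. We answer both questions. Every component is finite whenever the degree distributions have bounded mean residuals, a class that contains all bounded, Poisson and geometric distributions. On the other hand, for each $\alpha<2$ there is a degree distribution with finite $\alpha$th moment that produces an infinite component. The proof uses content bounds resembling those devised by Balister, Bollob\'as, Lee and Narayanan for linear coalescence.
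\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a random graph on the real line that is built by a greedy rule. Take independent Poisson processes of red and blue points on $\R$, with intensities $\lambda_R$ and $\lambda_B$. Give each point $x$ an independent number $D_x$ of \emph{stubs}, called its \emph{degree}, with distribution $\P_R$ if $x$ is red and $\P_B$ if $x$ is blue. These distributions live on the positive integers and have finite means $\mu_R$ and $\mu_B$. We always assume that the stubs are balanced, that is, $\lambda_R\mu_R=\lambda_B\mu_B$.

Now start a clock. A red point and a blue point at distance $t$ \emph{meet} at time $t$. If both still have a free stub, then they spend one each on an edge between them. A pair meets only once, so the resulting graph $G(\P_R,\P_B)$ is simple. Up to time $t$, the gaps longer than $t$ split the process into finite parts that do not interact, so the graph is well defined.

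Lopes~\cite[Proposition~1]{L} proved that there is almost surely a unique \emph{stable multi-matching} of the points. This is a simple red--blue graph with degrees $D_x$ in which no two non-adjacent points of opposite colours both have an edge longer than the distance between them. In such a graph, a red--blue pair is an edge exactly when each of its points has fewer shorter edges than its degree. Hence the stable multi-matching is $G(\P_R,\P_B)$, and in particular every stub is eventually used. The following two questions were posed by Deijfen and Lopes~\cite[Section~5]{DL}.

\begin{problem}\label{p:det}
If the degrees are deterministic, are all components of $G(\P_R,\P_B)$ almost surely finite?
\end{problem}

\begin{problem}\label{p:ran}
If so, does this remain true when the degrees are random?
\end{problem}

Stable matchings go back to Gale and Shapley~\cite{GS}. For Poisson points of degree one, they were studied by Holroyd, Pemantle, Peres and Schramm~\cite{HPPS}. Higher degrees were introduced, in a model with a single colour, by Deijfen, H\"aggstr\"om and Holroyd~\cite{DHH}. In that model on the line, Deijfen, Holroyd and Peres~\cite{DHP} found strong statistical evidence for an infinite component when all degrees are two. Bj\"orklund, Falgas-Ravry and Holmgren~\cite{BFH} proved that there is one for certain distributions of infinite mean.

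With two colours, Lopes~\cite{L} showed that large degrees give an infinite component in dimensions two and higher. On the line, infinite components were ruled out in~\cite{L,DL} when no degree exceeds two. Those proofs use the fact that the components are paths and cycles, and we know of no earlier result in either direction for larger degrees. Simulations are inconclusive. With $50{,}000$ points of each colour, the largest component in~\cite{DL} holds about $90\%$ of the points when all degrees are five. It holds about $76\%$, with no visible decline, when the degrees are two plus a Poisson variable of mean two.

There are two obstacles to showing that components are finite. First, the line cannot be cut at a point, since infinitely many edges pass over every location. Second, when degrees are deterministic, one cannot remove an unwanted edge by resampling them, and adding a point sets off a chain of changes on all larger scales.

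We overcome these with an argument that has a parallel in the work of Balister, Bollob\'as, Lee and Narayanan~\cite[Section~6]{BBLN} on coalescence of red and blue intervals. They do not follow the evolution inside a complicated stretch of the line. Instead, they attach to the stretch a single number, its \emph{red-content}, which is computed in isolation and limits what the stretch can do to its neighbours. In particular, a stretch flanked by two blue intervals longer than its content is swallowed by them~\cite[Proposition~6.4]{BBLN}. We define a content for stable graphs, and show that a stretch of small content is cut off from the rest of the graph when it is flanked by two sufficiently long guards.

\section{Our results}
We say that a distribution on the positive integers has \emph{bounded residuals} if a random variable $D$ with this distribution satisfies
\[
\sup_j\,\E[D-j\mid D>j]<\infty,
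\]
where $j$ runs over the non-negative integers with $\P(D>j)>0$. Every distribution with bounded support has this property. So do the Poisson, geometric and negative binomial distributions, shifted to the positive integers.

Call a bounded interval \emph{closed} if all the stubs of its points are used on edges inside it. Our main result is the following.

\begin{theorem}\label{t:main}
If $\P_R$ and $\P_B$ have bounded residuals, then almost surely every bounded subset of $\R$ lies in a closed interval. In particular, every component of $G(\P_R,\P_B)$ is finite.
\end{theorem}

This answers Problem~\ref{p:det} affirmatively, and it covers every distribution simulated in~\cite{DL}. The two distributions may differ, and there is no arithmetic condition on their supports. One might now expect the answer to Problem~\ref{p:ran} to be positive without restriction, but it is not.

\begin{theorem}\label{t:heavy}
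For every $\alpha<2$, there is a distribution $\P_*$ with finite mean and finite $\alpha$th moment such that, with $\lambda_R=\lambda_B=1$, the graph $G(\P_*,\P_*)$ almost surely has an infinite component.
\end{theorem}

The paper is arranged as follows. Section~\ref{s:prelim} collects some elementary facts, and Section~\ref{s:content} introduces the content. In Section~\ref{s:seal}, we show that a supply of edges of bounded `load' forces closed intervals to exist. In Section~\ref{s:light}, we show that most long edges have bounded load. We prove Theorem~\ref{t:main} in Section~\ref{s:main} and Theorem~\ref{t:heavy} in Section~\ref{s:heavy}, and we discuss what remains open in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
A \emph{configuration} is a locally finite set of coloured points with degrees, in which all red--blue distances are distinct and there are arbitrarily long gaps in both directions. Write $f_t(x)$ for the number of free stubs of $x$ after all meetings at times up to and including $t$. A point is \emph{live} while it has a free stub and \emph{saturated} afterwards. The \emph{charge} of an interval is its total number of red stubs minus its total number of blue stubs. We write $\|\cdot\|$ for the $\ell^1$ norm.

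For an edge $xu$, let $\rho(x,u)$ be the number of free stubs that $x$ has just before it meets $u$. The \emph{load} of $u$ is
\[
\Lambda(u)=\sum_{x\sim u}\rho(x,u).
\]
Two points that meet while live are joined. We use this in two forms.
\begin{itemize}
\item[(O1)] If $u$ is live just before it meets $x$, then every stub of $x$ that is free at that moment is counted by $\Lambda(u)$.
\item[(O2)] If $y$ has at most one free stub just before it meets $x$, and $x$ acquires an edge at a later time, then $y$ is saturated before that later time.
\end{itemize}

The first part of the next lemma is the familiar fact that an extra stub changes a greedy matching along a single alternating path. The second part is the monotonicity property of~\cite{HPPS,DL}.

\begin{lemma}\label{l:compare}
Let $f$ and $g$ be two assignments of free stubs to the same points, and update both by the same meeting. Then $\|f-g\|$ does not increase. If $f\ge g$ on blue points and $f\le g$ on red points, then this remains true.
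\end{lemma}
\begin{proof}
Only the case in which the pair is joined under exactly one assignment matters. Suppose that it is joined under $f$; the other case is symmetric. One of the two points, say $y$, has $g(y)=0<f(y)$. So $|f-g|$ falls by one at $y$, and rises by at most one at the other point. Under the ordering hypothesis, $y$ is blue, and the ordering is preserved at both points.
\end{proof}

Consequently, adding blue points or blue stubs can only decrease $f_t$ at red points, and likewise with the colours exchanged. The next lemma extends a counting argument from~\cite{HPPS}. It also holds with the colours exchanged.

\begin{lemma}\label{l:count}
Let $u\le u'$ be red points that are live at a time $t\ge u'-u$. Then all but at most $\Lambda(u)+\Lambda(u')$ of the blue stubs in $[u,u']$ are used by time $t$ on edges inside $[u,u']$. Hence the number of free red stubs in $[u,u']$ at time $t$ is at most the charge of $[u,u']$ plus $\Lambda(u)+\Lambda(u')$.
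\end{lemma}
\begin{proof}
Consider a blue stub in $[u,u']$ that is free at time $t$, or is used by then on an edge leaving the interval. It was free when its owner met $u$, or when its owner met $u'$. Now apply (O1).
\end{proof}

\section{The content of a piece}\label{s:content}
A \emph{piece} is the set $X$ of points of a configuration in some interval, together with a \emph{deadline} $d(x)\in(0,\infty]$ for each $x\in X$. We require that only finitely many deadlines fall before any given time. In the \emph{isolated run} of $X$, we apply the greedy rule to $X$ alone, except that each point $x$ discards its free stubs just before time $d(x)$. Write $g_t$ for the free stubs in this run. The \emph{content} $\chi_t(X)$ is the number of stubs discarded up to time $t$.

Now consider $X$ as part of the whole configuration, with free stubs $f_t$. An edge from $x\in X$ to a point outside $X$ is \emph{early} if its length is less than $d(x)$, and \emph{late} otherwise. Let $e_t$ and $l_t$ count the early and late edges made up to time $t$. Let $s_t$ be the sum, over all $x\in X$ with $d(x)\le t$, of the number of free stubs that $x$ has just before time $d(x)$.

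\begin{lemma}\label{l:content}
For every $t$, with the norm taken over $X$, we have
\begin{align}
l_t+\|f_t-g_t\|&\le\chi_t(X)+e_t,\label{e:c1}\\
\chi_t(X)&\le 2s_t+e_t.\label{e:c2}
\end{align}
\end{lemma}
\begin{proof}
Only finitely many points can behave differently in the two runs up to time $t$, so we may follow the events one at a time.

A meeting inside $X$ does not increase $\|f-g\|$, by Lemma~\ref{l:compare}. Discarding a stub, or making an early edge, increases it by at most one. A late edge at $x$ decreases it by one, since $g(x)=0$ by then. This proves~\eqref{e:c1}.

For~\eqref{e:c2}, let $\delta$ be the sum of $|f-g|$ over the points whose deadlines have not passed. By Lemma~\ref{l:compare}, only two kinds of event can increase $\delta$, each by at most one. These are early edges, and edges from a point that is past its deadline to a point of $X$ that is not. There are at most $s_t$ edges of the second kind. When $x$ reaches its deadline, it discards $g(x)\le f(x)+|f(x)-g(x)|$ stubs, and $\delta$ falls by $|f(x)-g(x)|$. Summing over $x$ gives $\chi_t(X)\le s_t+(s_t+e_t)$.
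\end{proof}

Call an edge $uv$ \emph{$n$-light} if $\Lambda(u)+\Lambda(v)\le n$, and \emph{$n$-heavy} otherwise. Suppose that $u$ is red and $u<v$. The edge divides the configuration into three pieces, which we equip with deadlines as follows.
\begin{itemize}
\item In the piece $X_-$ of points to the left of $u$, a blue point $x$ has deadline $u-x$.
\item In the piece $X_0$ of points in $[u,v]$, a blue point $x$ has deadline $x-u$, and a red point $x$ has deadline $v-x$.
\item In the piece $X_+$ of points to the right of $v$, a red point $x$ has deadline $x-v$.
\end{itemize}
All other deadlines are infinite. We write $g_t$ for the free stubs in the three isolated runs taken together.

\begin{lemma}\label{l:edge}
Let $uv$ be an $n$-light edge as above, and let $\tau=v-u$. Then the contents of the three pieces at time $\tau$ add up to at most $6n$, and $\|f_t-g_t\|\le 8n$ for all $t\le\tau$.
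\end{lemma}
\begin{proof}
Both $u$ and $v$ are live just before time $\tau$, so (O1) applies to all their meetings up to that time. Each finite deadline is the time of a meeting with $u$ or $v$. Hence $s_\tau$ is at most $\Lambda(u)$ for $X_-$, at most $\Lambda(v)$ for $X_+$, and at most $\Lambda(u)+\Lambda(v)$ for $X_0$.

The same bounds hold for $e_\tau$. An early edge of $X_-$ joins a red point to a blue point $y>u$, and the stub that it uses at $y$ was free when $y$ met $u$. An early edge at a blue point of $X_0$ goes to a red point $y>v$, and the stub that it uses at $y$ was free when $y$ met $v$. The other cases are symmetric.

So both $s_\tau$ and $e_\tau$ total at most $2n$ over the three pieces, and the claims follow from Lemma~\ref{l:content}.
\end{proof}

\section{The sealing argument}\label{s:seal}
In this section, $\P_R$ and $\P_B$ are arbitrary. We first build guards, using only degrees that these distributions allow.

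Fix $a_0$ in the support of $\P_R$. For $b$ in the support of $\P_B$, a \emph{red cluster of size $b$} consists of $b$ red points of degree $a_0$ and $a_0-1$ blue points of degree $b$. Suppose that the cluster lies in the open middle third of a unit cell containing no other points. Then all its red--blue pairs are joined by time $1/3$. Its blue points are then saturated, and each of its $b$ red points has exactly one free stub. We call these red points \emph{pegs}. The cluster has charge $b$. Blue clusters, whose sizes lie in the support of $\P_R$, are defined symmetrically.

Let $d_R$ and $d_B$ be the greatest common divisors of the two supports. Every large multiple of $d_B$ is a sum of elements of the support of $\P_B$, and similarly for $d_R$. Multiplying $d_B$ and $d_R$ by two distinct large primes, we obtain such sums $p$ and $q$ with $\gcd(p,q)=\gcd(d_R,d_B)$. Thus the charge of every interval is divisible by $\gcd(p,q)$. A \emph{red bead} is a fixed list of red clusters whose sizes add up to $p$. A \emph{blue bead} is a fixed list of blue clusters whose sizes add up to $q$.

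Fix an integer $m\ge pq$. Let $h$ be $6m$ times the larger of the numbers of clusters in the two beads, and let $w=4h$. We say that a point $u$ has a \emph{left guard} if, on dividing $[u-w,u)$ into unit cells and reading leftwards from $u$, we see the clusters of $6m$ consecutive red beads followed by empty cells. Here each cluster lies in the open middle third of its own cell, which contains nothing else. A \emph{right guard} in $(v,v+w]$ is defined in the same way, with blue beads. Each guard has at least $6m$ pegs, and its other points have edges only within their clusters.

We note that
\begin{equation}\label{e:apart}
\text{two distinct points with left guards are more than $w$ apart,}
\end{equation}
and likewise for right guards. Indeed, going leftwards from a point with a left guard, we pass a fixed number of gaps shorter than $2$ and then a gap longer than $2$. From a point of the guard itself, we reach the long gap too soon.

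Let $u<v$ be points with $\tau=v-u\ge1$, such that $u$ has a left guard and $v$ has a right guard. The \emph{defect} of $[u,v]$ is the sum of the following four quantities at time $\tau$:
\begin{enumerate}
\item the number of saturated pegs in the two guards;
\item the number of free stubs in $[u,v]$;
\item the number of free blue stubs in $[u-w-\tau,u-w)$;
\item the number of free red stubs in $(v+w,v+w+\tau]$.
\end{enumerate}

\begin{lemma}\label{l:seal}
If the defect of $[u,v]$ is at most $m$, then $[u,v]$ lies in a closed interval. Moreover, more than $m$ pegs of each guard are saturated by time $\tau+2h$.
\end{lemma}
\begin{proof}
Call an edge \emph{stray} if it joins a peg to a point outside both guards. At most $m$ stray edges are made by time $\tau+2h$. Indeed, those made by time $\tau$ are counted in (1). A later one uses a stub counted in (2), (3) or (4), because all other points of the appropriate colour are more than $\tau+2h$ from the peg.

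Next, every edge of length at most $\tau$ that leaves $[u,v]$ ends at a peg. Otherwise it would pass over a whole guard, and by (O2) all the pegs of that guard would be saturated by time $\tau$. Hence the charge $z$ of $[u,v]$ satisfies $|z|\le m$.

Since $\gcd(p,q)$ divides $z$ and $pq\le m$, there is a multiple $i$ of $p$ in $(2m,3m]$ such that $j=i+z$ is a multiple of $q$. Note that $m<j\le4m$. Let $y$ be the boundary between left beads that has $i$ left pegs on its right. Let $y'$ be the boundary between right beads that has $j$ right pegs on its left. Then $V=[y,y']$ has charge zero, and each guard has more than $m$ pegs inside $V$ and more than $m$ pegs outside $V$.

Let $s$ be the length of the shortest edge passing over $y$ or $y'$, with $s=\infty$ if there is none. Let $r$ and $b$ be the pegs outside $V$ nearest to $y$ and to $y'$ respectively. We claim that up to time $\min\{s,\tau+2h\}$, no blue point to the left of the left guard is joined to $r$ or to a point to the right of $r$. If one were, then by (O2) all the pegs to the left of $y$ would be saturated by edges not passing over $y$. These would be more than $m$ stray edges. The symmetric claim holds on the right.

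The pegs $r$ and $b$ meet before time $\tau+2h$. By the claim, neither can have been saturated by then unless some edge has already passed over $y$ or $y'$. Hence $s<\tau+2h$.

By symmetry, suppose that the edge of length $s$ passes over $y$. By the claim, its blue end is to the right of $y$, and hence to the right of the left guard. By (O2), the $i$ left pegs in $V$ are all saturated before time $s$. As $i>m$, one of them is joined to a right peg. These two pegs were live until they met each other, and every point of $[u,v]$ met one of them earlier. So all points of $[u,v]$ are saturated before time $s$.

Thus $V$ has no free red stub just before time $s$. No edge has left $V$ by then, and $V$ has charge zero, so it has no free blue stub either. Therefore $V$ is closed, and all its pegs are saturated before time $\tau+2h$.
\end{proof}

Guards can be inserted at both ends of a light edge at a fixed cost in probability. The point of the next proof is that, when there is no closed interval to begin with, the place of insertion can be recovered afterwards. For $K\ge1$, let $E_K$ be the event that no closed interval contains $J=[-K,K]$.

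\begin{proposition}\label{p:finite}
Let $n\ge pq$ be an integer. Almost surely on $E_K$, only finitely many $n$-light edges pass over $J$.
\end{proposition}
\begin{proof}
By reflection, it suffices to consider edges whose left end is red. Let $Y$ count the $n$-light edges of this kind that pass over $J$. Use guards with $m=20n$. Call $[u,v]$ a \emph{candidate} if $u<-K$ is a red point with a left guard, $v>K$ is a blue point with a right guard, and the defect of $[u,v]$ is at most $6n$.

Take a configuration $\omega\in E_K$ and an edge $uv$ counted by $Y$. Let $\tau=v-u$, and define the pieces $X_-$, $X_0$ and $X_+$ as before. Form $\omega'$ by moving $X_-$ a distance $w$ to the left, moving $X_+$ a distance $w$ to the right, and placing guards in the two spaces created. Each point keeps its deadline, so the isolated runs do not change. Write $f'_t$ for the free stubs in $\omega'$. We shall show that $[u,v]$ is the shortest candidate in $\omega'$.

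\textbf{Step 1: $[u,v]$ is a candidate.} In $\omega'$, an early edge of any piece must pass over a whole guard. For example, an early edge at a blue point of $X_0$ must go to a red point of $X_+$. By (O2), all the pegs of that guard are saturated before such an edge is made.

However, up to time $\tau$, a peg can be saturated only by an edge to one of the pieces. Before the first early edge, at most $6n$ such edges are made, by~\eqref{e:c1} and Lemma~\ref{l:edge}. Since $6n<6m$, there are no early edges up to time $\tau$. Hence, for all $t\le\tau$,
\begin{equation}\label{e:new}
\#\{\text{pegs saturated by time }t\}+\|f'_t-g_t\|\le6n,
\end{equation}
where the norm is taken over the three pieces. The stubs counted in items (2)--(4) of the defect belong to points with deadlines at most $\tau$, at which $g_\tau$ vanishes. So the defect is at most $6n$.

\textbf{Step 2: there is no shorter candidate.} Suppose that $[u',v']$ is a candidate in $\omega'$ with $\tau'=v'-u'<\tau$.

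If $u'<u$, then by~\eqref{e:apart} the interval $[u',v']$ contains the left guard of $u$. By~\eqref{e:new}, more than $6n$ pegs of that guard are live at time $\tau'$, so the defect of $[u',v']$ is too large. The case $v'>v$ is symmetric. Hence $[u',v']\subset[u,v]$.

If $u'=u$, then $\tau>\tau'+w$ by~\eqref{e:apart}. By Lemma~\ref{l:seal}, more than $m$ pegs of the guard of $u$ are saturated by time $\tau'+2h<\tau$. This contradicts~\eqref{e:new}. The case $v'=v$ is symmetric.

In the remaining case, both guards of $[u',v']$ lie inside $(u,v)$ by~\eqref{e:apart}, so they are also present in $\omega$. We bound the defect of $[u',v']$ in $\omega$. The contribution from $X_0$ exceeds the corresponding contribution in $\omega'$ by at most the norm of $f_{\tau'}-f'_{\tau'}$ over $X_0$. Any point of $X_-$ or $X_+$ that contributes has deadline at most $\tau'$, so $g_{\tau'}$ vanishes there. By Lemma~\ref{l:edge} and~\eqref{e:new}, the defect in $\omega$ is therefore at most
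\[
6n+\|f'_{\tau'}-g_{\tau'}\|+\|f_{\tau'}-g_{\tau'}\|\le6n+6n+8n=m.
\]
By Lemma~\ref{l:seal}, $\omega$ has a closed interval containing $J$. This contradicts $\omega\in E_K$.

\textbf{Step 3: counting.} For $u<-K$ and $v>K$, let $\P^{u,v}$ be the law of the random configuration with a red point added at $u$ and a blue point added at $v$, with independent degrees. Suppose that we move the two outer pieces outwards by $w$ and fill the spaces with independent Poisson configurations. The result again has law $\P^{u,v}$. The two new stretches form guards with some probability $\pi>0$ that does not depend on $u$ or $v$. By Steps 1 and 2,
\[
\pi\,\P^{u,v}(E_K,\ uv\text{ is an $n$-light edge})\le\P^{u,v}([u,v]\text{ is the shortest candidate}).
\]
Integrate against $\lambda_R\lambda_B\,du\,dv$ and apply the Mecke formula~\cite[Chapter~4]{LP} to both sides. There is at most one shortest candidate, so $\pi\,\E[Y\mathbf 1_{E_K}]\le1$.
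\end{proof}

\section{Most long edges are light}\label{s:light}
If the degrees are at most $k$, then every edge is $2k^2$-light, and this section may be skipped. In general, we need the following estimate.

\begin{proposition}\label{p:light}
If $\P_R$ and $\P_B$ have bounded residuals, then there is a sequence $\eps_n\to0$ such that, for all $t>0$, the intensity of $n$-heavy edges longer than $t$ is at most $\eps_nt^{-1/2}$.
\end{proposition}

In this section, $c$ and $C$ are positive constants that depend only on the distributions and intensities. By Markov's inequality, there is an integer $A$ such that $\P(D>j+A\mid D>j)\le1/2$ for both distributions and all relevant $j$. Iterating, we find that
\begin{equation}\label{e:res}
\P(D-j>r\mid D>j)\le2e^{-cr}
\end{equation}
for all $r\ge0$. In particular, the degrees have finite moments of all orders.

Add a red point $u$ of degree $k$ at the origin, where $k$ is in the support of $\P_R$. Let $p_k(t)$ be the probability that $u$ is live at time $t$. Let $x_1,\dots,x_k$ be its neighbours in order of distance, and put $\rho_i=\rho(x_i,u)$.

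\begin{lemma}\label{l:neg}
For all $i\le k$ and $r,t\ge0$, the probability that $u$ is live at time $t$ and $\rho_i>r$ is at most $2e^{-cr}p_k(t)$.
\end{lemma}
\begin{proof}
Fix a blue point $x$, and condition on all positions and on all degrees other than $D_x$. Run the process until just before time $|x|$ as if $x$ had infinitely many stubs, and let $j$ be the number of edges that $x$ acquires. Then $x=x_i$ exactly when $u$ has $i-1$ edges in this run and $D_x>j$. In that case $\rho_i=D_x-j$.

By Lemma~\ref{l:compare}, the event that $u$ is live at time $t$ is decreasing in $D_x$. Given $D_x>j$, it is therefore negatively correlated with the increasing event $D_x-j>r$. Now apply~\eqref{e:res} and sum over $x$.
\end{proof}

Let $\iota(t)$ be the intensity of free red stubs at time $t$.

\begin{lemma}\label{l:tail}
For all $t>0$, we have $\iota(t)\le Ct^{-1/2}$ and $p_k(t)\le Ck^4t^{-1/2}$.
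\end{lemma}
\begin{proof}
Lemma~\ref{l:neg} with $t=0$ gives $\E[\Lambda(u)^2]\le Ck^2$. So the sum of $\Lambda^2$ over the red points of $[0,t]$ has mean at most $Ct$, and the largest of these loads has mean at most $C\sqrt t$. The charge of $[0,y]$ is a martingale in $y$ with variance $Cy$. By Doob's inequality, the largest charge of a subinterval of $[0,t]$ also has mean at most $C\sqrt t$. Applying Lemma~\ref{l:count} to the two extreme live red points in $[0,t]$ gives $t\,\iota(t)\le C\sqrt t$.

For the second bound, choose a positive integer $r\le Ck$ with $2ke^{-cr}\le1/2$. By Lemma~\ref{l:neg}, with probability at least $p_k(t)/2$ the point $u$ is live at time $t$ and $\Lambda(u)\le kr$.

Regard the two open half-lines as pieces, in which each blue point $x$ has deadline $|x|$ and red points have infinite deadlines. On the event above, (O1) shows that $s_t$ and $e_t$ each total at most $kr$ over the two pieces, just as in Lemma~\ref{l:edge}. By~\eqref{e:c2}, their contents at time $t$ add up to at most $N=3kr$.

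Now delete $u$, pull the half-lines apart, and insert an independent Poisson configuration $Q$ of length $N^2$. The result is a Poisson configuration on the whole line. By the central limit theorem, $Q$ has charge greater than $N$ with probability at least a constant $c_0>0$ that does not depend on $N$.

An edge leaving one of the two pieces is late if its end in that piece is blue, and early if that end is red. An edge between the two pieces counts once in each way. So by~\eqref{e:c1}, up to time $t$, the edges leaving $Q$ from red points outnumber those leaving $Q$ from blue points by at most $N$. If the charge of $Q$ exceeds $N$, then $Q$ must contain a free red stub at time $t$. Hence $c_0p_k(t)/2\le N^2\iota(t)$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:light}]
An $n$-heavy edge longer than $t$ has an end that is live at time $t$ and has load greater than $n/2$. If that end has degree $k$, then some $\rho_i$ exceeds $n/(2k)$. By Lemmas~\ref{l:neg} and~\ref{l:tail}, the intensity of such edges for which this end is red is at most
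\[
Ct^{-1/2}\sum_k\P_R(\{k\})\,k^5\min\bigl\{1,\,2ke^{-cn/(2k)}\bigr\}.
\]
The sum tends to zero as $n\to\infty$, by dominated convergence. Blue ends are treated in the same way.
\end{proof}

\section{Proof of the main result}\label{s:main}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The charge of $[0,T]$ has mean zero and variance $\sigma^2T$ for some $\sigma>0$. For large $T$, its absolute value is at least $\sigma\sqrt T/10$ with probability at least $0.9$. Since every stub is used, at least that many edges then leave $[0,T]$, and each passes over $0$ or $T$. By stationarity, with probability at least $0.45$, at least $\sigma\sqrt T/20$ edges pass over the origin and have an end in $[-T,T]$.

For an edge of length $\ell$, the translations that put it in such a position have measure at most $\min\{\ell,2T\}$. By Proposition~\ref{p:light}, the expected number of these edges that are $n$-heavy is therefore at most
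\[
\int_0^{2T}\eps_nt^{-1/2}\,dt\le3\eps_n\sqrt T.
\]
Fix $n\ge pq$ so large that $3\eps_n\le\sigma/800$. By Markov's inequality, for all large $T$, at least $\sigma\sqrt T/40$ edges that are $n$-light pass over the origin with probability at least $0.4$. Hence infinitely many do so with probability at least $0.4$.

Only finitely many edges have an end in $[-K,K]$, so Proposition~\ref{p:finite} gives $\P(E_K)\le0.6$ for every $K$. The events $E_K$ increase with $K$, and their union is invariant under translations. By ergodicity, the union has probability zero.
\end{proof}

\section{A distribution that percolates}\label{s:heavy}
As in~\cite{BFH}, we use sparse points of large degree on a sequence of scales. To keep the mean finite, we must show that these points acquire edges slowly. We do not track the process exactly, but compare it with one-sided approximations; a similar device appears in~\cite{BBLN}.

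\begin{proof}[Proof of Theorem~\ref{t:heavy}]
We may assume that $1<\alpha<2$. Choose $\gamma$ with $1/2<\gamma<1/\alpha$, and then $\beta$ with $(1+\gamma)/3<\beta<\gamma$. Put
\[
t_j=2^{3^j}\qquad\text{and}\qquad k_j=\lceil t_j^\gamma\rceil.
\]
Let $\P_*$ give mass $(\log t_j)^2/t_j$ to $k_j$ for each $j\ge j_0$, where $j_0$ is large, and give the remaining mass to $1$. Since $\alpha\gamma<1$, its $\alpha$th moment is finite.

Fix a large $j$, and write $t=t_j$, $k=k_{j-1}$ and $H=t^\beta$. Call a point a \emph{hub} if its degree is at least $k_j$, and \emph{small} otherwise. Small points have degree at most $k$, and $2k^2\le H$. Say that $j$ is \emph{good} if the following statements hold for subintervals of $[-2t_{j+1},2t_{j+1}]$.
\begin{enumerate}
\item Every interval of length $t/4$ contains hubs of both colours.
\item Every interval of length $t$ contains at most $(\log t)^3$ hubs.
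\item Every interval of length $1$ contains at most $H$ points.
\item In every interval of length at most $t$, the charge of the small points is at most $H$ in absolute value.
\end{enumerate}

Poisson tail bounds show that each of the first three statements fails with probability $O(1/t)$. The charge of the small points is a martingale with jumps of size at most $k=t^{\gamma/3+o(1)}$. Its variance over a length $t$ is at most $t^{2(1+\gamma)/3+o(1)}$. As $\beta>(1+\gamma)/3$, Bernstein's maximal inequality and a union bound show that (4) also fails with probability $O(1/t)$. By the Borel--Cantelli lemma, almost surely all large $j$ are good.

We claim that if $j$ is large and good, then every hub in $[-t_{j+1},t_{j+1}]$ is live at time $t$. By symmetry, it suffices to treat red hubs. Let $G_0$ be the process on the small points alone, and let $G_1$ be the process on the small points and the blue hubs. By Lemma~\ref{l:compare}, a red point that is live in $G_1$ is live in $G_0$ at the same time. Likewise, a blue point that is live in the full process is live in $G_1$. All the intervals considered below lie in $[-2t_{j+1},2t_{j+1}]$.

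In $G_0$, every load is at most $k^2$. By Lemma~\ref{l:count} and (4), an interval of length $s\le t$ contains at most $H+2k^2\le2H$ live red points at time $s$. The neighbours of a point at distances in $(s,2s]$ are live at time $s$, and lie in two intervals of length $s$. Summing over $s=1,2,4,\dots,t/2$ and using (3), we see that a blue hub has at most
\[
2H+4H\log_2t\le10H\log t
\]
edges in $G_1$ by time $t$.

In $G_1$, every small blue point has load at most $k^2$. Take an interval of length $s\le t$, and apply Lemma~\ref{l:count} to its two extreme small blue points that are live at time $s$. All but $2k^2$ of the red stubs between them are used on blue points between them. By (2), at most $10H(\log t)^4$ of these stubs are used on hubs. By (4), the interval therefore contains at most $H+2k^2+10H(\log t)^4$ live small blue points. Including hubs, it contains at most $11H(\log t)^4$ live blue points.

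Summing over $s$ once more, we find that a red hub has $O(H(\log t)^5)$ edges in the full process by time $t$. This is less than $k_j$, as $\beta<\gamma$, and the claim follows.

Finally, divide $[-t_{j+1},t_{j+1}]$ into intervals of length $t/4$. By the claim, hubs of opposite colours in the same or in adjacent intervals are joined. By (1), all the hubs in $[-t_{j+1},t_{j+1}]$ lie in one component. If $j+1$ is also good, then some of them are hubs at stage $j+1$ as well. Thus the components obtained for all large $j$ coincide, and this component is infinite.
\end{proof}

\section{Conclusion}\label{s:conc}
Our two theorems settle Problems~\ref{p:det} and~\ref{p:ran}, but they do not classify all degree distributions. In particular, we do not know whether an infinite component can occur when the degrees have finite variance. Proposition~\ref{p:finite} needs no hypothesis on the tails. To extend Theorem~\ref{t:main} to a new pair of distributions, it is therefore enough to show that, for some $n$, infinitely many $n$-light edges pass over the origin with positive probability.

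The probability $\pi$ of a pair of guards is tiny even for modest degrees. Our proof therefore gives no useful estimate of the scale on which the large components seen in~\cite{DL} break up. It would be interesting to find the order of this scale when all degrees equal a large constant.

Finally, the guards depend on having two colours, since many pegs of one colour can wait side by side without saturating each other. With a single colour they cannot, and our method says nothing about whether that model percolates when every degree is two, as the evidence in~\cite{DHP} suggests.

\end{document}
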